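# Bossy Losers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer has a truthful algorithm that attains nearly all of the optimal welfare. She would like one that also excludes bossy negative externalities (XBONE), a property that preserves welfare guarantees when a bidder can invest. Akbarpour, Kominers, Li, and Milgrom asked whether the first can be efficiently converted into the second without loss. We show that it cannot. With $N$ bidders and $Q$ queries to the original algorithm, the best attainable ratio is $\sqrt{(\log Q)/N}$, up to factors of $\log N$. Under the learning-with-errors assumption, a polynomial loss persists when the designer has a full description of the problem. For downward-closed problems, a lottery that need not be XBONE secures a constant investment guarantee with one query.

***Keywords:*** Algorithmic mechanism design, Investment, Non-bossiness, Black-box reductions

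***JEL Classifications:*** D44; D47; D82

## 1 Introduction

Bidders prepare for auctions: carriers build towers before buying spectrum, and shippers line up customers before bidding for cargo space. A Vickrey auction rewards such preparation correctly, but it requires an optimal allocation, which may be impractical to compute. Truthful approximations can do much worse. Akbarpour, Kominers, Li, Li, and Milgrom (2023) show that an algorithm can guarantee almost all of the optimal welfare when values are fixed, yet guarantee nothing once a single bidder can invest.

They also supply a remedy. An algorithm is *XBONE* if the other bidders' total value does not fall when a winner raises his bid or a loser lowers his. A truthful XBONE algorithm has the same guarantee with investment as without. The working-paper version (Akbarpour, Kominers, Li, and Milgrom, 2020) closes by asking whether this requirement creates new computational obstacles. In particular, can a polynomial-time procedure with oracle access to a monotone algorithm produce a monotone XBONE algorithm whose approximation ratio is at least as good?

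We show that no such procedure exists, and we determine the loss. Fix any $\beta<1$. Starting from a monotone $\beta$-approximation, the best ratio that polynomially many queries can guarantee is of order between $1/\sqrt N$ and $(\log N)/\sqrt N$. A constant ratio requires $2^{\Omega(N/\log N)}$ queries. These bounds are unconditional and allow the procedure to randomize.

The difficulty comes from losers. In our instances, finding a large feasible set requires knowing the identities of some bidders who are left out of it. If those bidders lower their bids to zero, an XBONE algorithm must do just as well without that knowledge. It may switch allocations as they leave, and it may use its choice of winners to record who has left. We prove that it cannot record enough.

We then remove the oracle. Under a standard cryptographic assumption, we exhibit a problem with a polynomial-time feasibility test and a polynomial-time monotone $\beta$-approximation, on which every polynomial-time XBONE algorithm loses a polynomial factor.

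Investment incentives themselves can be cheaper. When feasibility is downward closed, a fair lottery between the original algorithm and a single-winner auction has an investment guarantee that depends only on $\beta$.

The remainder of this section discusses interpretation and earlier work. Sections 2 and 3 set out the model and the designer's problem, and Section 4 collects some tools. Sections 5 and 6 treat oracle access and full access, respectively. Section 7 describes what remains open.

### 1.1 Bossy Losers in Practice

Our instances are artificial, but one of their features is familiar: an auctioneer must often produce a plan for serving the winners. In spectrum repacking, it is easy to check a proposed assignment of stations to channels and hard to find one (Leyton-Brown, Milgrom, and Segal, 2017). The plan that a solver finds may depend on stations that it eventually rejects. Remove one of those stations from the input, and the solver may fail to find the plan again. Our results say that no general-purpose wrapper around the solver repairs this cheaply.

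### 1.2 Related Literature

Rogerson (1992) shows that efficient mechanisms can induce efficient investment, and Bergemann and Välimäki (2002) obtain the corresponding result for information acquisition with private values. Akbarpour et al. (2020, 2023) extend the analysis to approximations and construct an XBONE approximation scheme for the knapsack problem. These two papers are the closest to ours. We know of no earlier computational separation between monotone and XBONE algorithms.

XBONE is related to the non-bossiness of Satterthwaite and Sonnenschein (1981) and to the bitonicity that Mu'alem and Nisan (2008) use to combine truthful algorithms. Our negative results apply to all three properties.

A second literature converts arbitrary algorithms into truthful ones. Hartline and Lucier (2010) do so for Bayesian incentives, Huang, Wang, and Zhou (2011) for symmetric problems, and Dughmi and Roughgarden (2014) for packing problems with a fully polynomial approximation scheme. Chawla, Immorlica, and Lucier (2012) prove that a general conversion loses a polynomial factor in the worst case. Assuming one-way functions, Pass and Seth (2014) extend the impossibility to conversions that know the feasibility constraint.

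We borrow from Chawla et al. the oracle model and the idea of confining a procedure to allocations that it has seen to be feasible. Their obstacle, however, is a hidden failure of monotonicity, and our input algorithm is already monotone. Lower bounds for maximal-in-range algorithms (Papadimitriou, Schapira, and Singer, 2008) do not settle our question either, since XBONE algorithms need not optimize over a fixed range.

Section 6 uses the hash functions of Peikert and Shiehian (2019). The idea of composing such a function with a code, so that its bad outputs can be listed, is due to Holmgren, Lombardi, and Rothblum (2021).

## 2 The Model

There are $N\ge2$ bidders, indexed by $[N]=\{1,\dots,N\}$, and a nonempty family $\mathcal A\subseteq 2^{[N]}$ of feasible sets of winners. Bidder $i$ (he) obtains $v_i\ge 0$ if he wins and $0$ otherwise. Write $v(S)=\sum_{i\in S}v_i$ and $\mathrm{OPT}(v)=\max_{S\in\mathcal A}v(S)$. The indicator vector of $U$ is $\mathbf 1_U$, and $\log$ denotes the binary logarithm.

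A *rule* is a map $x:\mathbb R_+^N\to\mathcal A$, with welfare $W_x(v)=v(x(v))$. The rule is

1. a *$\beta$-approximation* if $W_x(v)\ge\beta\,\mathrm{OPT}(v)$ for all $v$;
2. *monotone* if a winner who raises his value remains a winner; and
3. *XBONE* if $v\big(x(v_i',v_{-i})\setminus\{i\}\big)\ge v\big(x(v)\setminus\{i\}\big)$ whenever either $i\in x(v)$ and $v_i'>v_i$, or $i\notin x(v)$ and $v_i'<v_i$.

A monotone rule is made truthful by charging each winner his *threshold*, the infimum of his winning bids.

Our negative results use only one consequence of XBONE. Given a rule $y$, let $S(U)=y(\mathbf 1_U)\cap U$. If $y$ is XBONE, then

$$|S(U\setminus\{j\})|\ \ge\ |S(U)|\qquad\text{for all } U \text{ and all } j\in U\setminus S(U). \tag{Exit}$$

This condition also holds for monotone *non-bossy* rules, under which no bidder can change the allocation without changing his own outcome. It holds as well for *bitonic* rules, the monotone rules whose welfare is nonincreasing in a bidder's value while he loses and nondecreasing while he wins.

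The designer (she) knows $N$ and $\beta\in(0,1)$ and has oracle access to a monotone $\beta$-approximation $x$. We consider two regimes.

- **Membership regime.** The family $\mathcal A$ is arbitrary. A query either evaluates $x$ at a profile or asks whether a set belongs to $\mathcal A$.
- **Free-disposal regime.** The family $\mathcal A$ is downward closed and contains all singletons. A query evaluates $x$ at a profile.

A *$Q$-query reduction* receives $v$, makes at most $Q$ adaptive queries, and returns a set $y(v)$. For every pair $(\mathcal A,x)$ allowed by the regime, $y$ must be a feasible, monotone, XBONE rule. Queries made in preprocessing count toward $Q$, and all other computation is free. A *randomized* reduction is a lottery over such reductions.

The *guarantee* of a reduction is the largest $\gamma$ such that $\mathbb E\,W_y(v)\ge\gamma\,\mathrm{OPT}(v)$ for all $\mathcal A$, $x$, and $v$. Let $\gamma^*(N,\beta,Q)$ be the supremum of the guarantees of randomized $Q$-query reductions in the regime at hand.

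## 3 The Designer's Problem

### 3.1 The Fixed-Menu Benchmark

The designer can always compile a menu of feasible sets without looking at the bids, and then choose the best set on it, breaking ties in a fixed order. The choice does not change when a winner raises his value or a loser lowers his. The resulting rule is therefore monotone and XBONE.

**Proposition 3.1.** *Let $2N\le Q\le 2^N$. In both regimes, a deterministic $Q$-query reduction guarantees*

$$\frac{\beta}{6}\sqrt{\frac{\log Q}{N\log N}}.$$

The menu uses a large-versus-small split of the kind found in Dobzinski, Nisan, and Schapira (2010). Large feasible sets are extracted until none remains, and the leftover bidders are served in small groups. Appendix A contains this proof and the others that we defer.

### 3.2 Permit Problems

We now describe problems on which the designer can do little better. Fix integers $t\ge2$ and $1\le m\le n$. There are $n$ *core* bidders. A *shortlist* is an $m$-element set $w\subseteq[n]$. A *schedule* $H$ assigns to each shortlist a coloring $H_w:w\to[t]$. A pair $(w,c)$ is a *permit* for $S\subseteq[n]$ if

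$$S\subseteq\{j\in w: H_w(j)\ne c\}.$$

A *lookup* of $w$ reveals $H_w$.

In the **free-disposal version**, there are only core bidders, and a set is feasible if it has a permit. The rule $x_H$ shortlists the $m$ highest bidders, finds the color $c$ with the least total value, and serves every shortlisted bidder of another color. All ties are resolved by choosing lower indices.

In the **membership version**, the allocation displays its permit. We add $n+t$ disjoint blocks of $t$ *flag* bidders each, one block for each core bidder and one for each color. A block is *on* if all its members win. An allocation is feasible if, for some permit $(w,c)$ for its core winners, the blocks that are on are exactly those of $c$ and of the members of $w$.

In this version $x_H$ chooses $(w,c)$ and the core winners as before. It serves everyone in the blocks that must be on, and all but one lowest-valued member of every other block. To reach a prescribed $N$, we may add unconstrained bidders, whom $x_H$ always serves.

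### 3.3 An Example

Let $n=5$, $m=4$, and $t=2$. Color the shortlist $\{2,3,4,5\}$ red, red, red, blue, and color the shortlist $\{1,2,3,4\}$ blue, red, red, blue. At values $(0,1,1,1,1)$, the rule $x_H$ serves $\{2,3,4\}$. If the loser $5$ lowers his value to zero, the shortlist becomes $\{1,2,3,4\}$ and only $\{2,3\}$ is served. This violates (Exit).

The designer could recover the old permit by trying each zero-valued bidder on the shortlist. That works after one departure. After many departures there are too many combinations to try.

## 4 Preliminary Results

Permit problems are easy if truthfulness is the only requirement.

**Lemma 4.1.** *In both versions, $x_H$ is a monotone $(1-1/t)$-approximation for every schedule $H$. Each query allowed in the corresponding regime can be answered with at most one lookup.*

A reduction that serves many core bidders must have seen a permit for them.

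**Lemma 4.2.** *Suppose $1-1/t\ge\beta$, and apply a deterministic $Q$-query reduction to the version of the permit problem that matches its regime. For $U\subseteq[n]$, the set $S(U)$ can be computed with at most $Q+1$ lookups. If $|S(U)|\ge t$, this computation also yields a permit $(w(U),c(U))$ for $S(U)$, with $w(U)$ among the shortlists looked up.*

Losers must be removed one at a time, because each departure may change the winners. Given $K\subseteq U$, we *prune $U$ toward $K$* as follows. While the current set $V$ has a member outside $K\cup S(V)$, delete the lowest-indexed such member and recompute $S$. Repeated use of (Exit) gives the following.

**Observation 4.3.** *Under (Exit), pruning $U$ toward $K$ ends at a set $U'\subseteq U$ with $U'=K\cup S(U')$ and $|S(U')|\ge|S(U)|$.*

## 5 Main Results I. Oracle Access

### 5.1 The Cost of XBONE

The fixed-menu benchmark is optimal up to a factor of order $\log N$.

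**Theorem 5.1.** *For each $\beta\in(0,1)$ there is a constant $C_\beta=2^{O(1/(1-\beta)^2)}$ such that, in both regimes and whenever $2N\le Q\le2^N$,*

$$\frac{\beta}{6}\sqrt{\frac{\log Q}{N\log N}}\ \le\ \gamma^*(N,\beta,Q)\ \le\ C_\beta\sqrt{\frac{\log N\,\log Q}{N}}.$$

*The upper bound holds even if reductions are required only to be feasible and to satisfy (Exit).*

**Corollary 5.2.** *In both regimes:*

1. *For fixed $\beta$, polynomially many queries guarantee at most $O((\log N)/\sqrt N)$.*
2. *For fixed $\beta$, a constant guarantee requires $2^{\Omega(N/\log N)}$ queries.*
3. *If $\beta=1-(\log N)^{-1/3}$, polynomially many queries guarantee at most $N^{-1/2+o(1)}$.*

The theorem follows from a statement about random instances. For $n\ge2$, put

$$L=\lceil2\log n\rceil,\quad M=(n+1)(Q+1),\quad s=\lceil16tL\ln(nLMt)\rceil,\quad \kappa=2^{-64t^2}.$$

**Proposition 5.3.** *Suppose $m^2\le\kappa ns$ and $1-1/t\ge\beta$. Draw all colors $H_w(j)$ independently and uniformly. Independently, let $K_0$ contain each core bidder with probability $m/n$. Then every feasible deterministic $Q$-query reduction satisfying (Exit) has*

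$$\Pr\big[\,|S(K_0)|\ge s\,\big]\le 5/n.$$

The expected optimum at $\mathbf 1_{K_0}$ is of order $m$, which can be of order $\sqrt{ns}$. The reduction's ratio is then at most of order $\sqrt{s/n}$.

To see why the proposition holds, halve $K_0$ at random repeatedly and prune toward each successive set. A bidder who has been selected for deletion stays only as long as he wins. Call the number of stages for which he has overstayed his *age*. Total age bounds how far the reduction has steered the profile away from a random one.

While total age is small, the reduction cannot name many departed bidders. It therefore cannot reuse a permit from an earlier stage, since many bidders of the excluded color have left. A new permit, however, excludes a random color, and with it a fixed share of the total age. So total age stays small. At the last stage only winners remain, and any permit that the reduction has seen must name many departed bidders. This is a contradiction.

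### 5.2 Investment Without XBONE

XBONE is sufficient for preserving a guarantee under investment, but it is not necessary. We next ask whether a constant investment guarantee is equally hard to obtain.

Consider the following version of the investment problem of Akbarpour et al. (2023). A state, drawn from a finite set, determines the values of all bidders except $i$. Before the state is drawn, bidder $i$ chooses from a finite menu of investments. Each specifies a cost and a state-dependent value, and at least one has cost zero. He maximizes his expected payoff from the mechanism, net of cost.

A truthful mechanism has *investment guarantee* $\gamma$ if, in every such problem, each of his optimal choices yields at least $\gamma$ times the first-best expected welfare net of cost. The first best optimizes over both investment and allocation. Any coins used by the mechanism are tossed after he invests.

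Define a single-winner rule $x'$. It selects the highest bidder $j$, breaking ties by index, and serves him alone if

$$v_j\ \ge\ \frac{\beta}{3}\,W_x(0,v_{-j}).$$

Otherwise it serves nobody.

**Proposition 5.4.** *In the free-disposal regime, run the threshold auction of $x$ or of $x'$ with equal probability. This mechanism is truthful for each outcome of the coin, computes its allocation with one query, and has investment guarantee $\beta^3/12$.*

If the investor's value is small, $x$ must deliver substantial value to the others. If it is large, $x'$ either charges him a substantial price or serves a rival with a higher value. In each case, enough surplus lies outside his own payoff.

## 6 Main Results II. Full Access

A designer who knows the problem need not treat $x$ as an oracle. Fix $t$ and consider the membership version of the permit problem, with $H$ supplied as a Boolean circuit. Call this the *explicit permit problem*. An algorithm receives $n$, $m$, the circuit, and the values.

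We assume that learning with errors (LWE), with the polynomial parameters used by Peikert and Shiehian (2019), is hard for polynomial-size circuits. Appendix A.7 states the one consequence of this assumption that we use.

**Theorem 6.1.** *Let $t\ge2$ be a power of two. The explicit permit problem has a polynomial-time feasibility test and a polynomial-time monotone $(1-1/t)$-approximation. Under LWE, every deterministic polynomial-time algorithm for it that satisfies (Exit) has approximation ratio at most $N^{-1/(50t)}$ for infinitely many $N$. In particular, this holds for every deterministic polynomial-time XBONE algorithm.*

In the proof, a hash of the shortlist determines its coloring. Pruning a random profile until only winners remain produces a shortlist on which one color contains too few of the original bidders. An error-correcting code ensures that only a short, computable list of hash values has this effect. Finding an input whose hash lies on that list contradicts the assumption.

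## 7 Discussion

We close with the limits of our results.

**Free disposal together with membership queries.** Theorem 5.1 covers downward-closed problems without membership queries, and general problems with them. It does not cover a designer who has both advantages. Likewise, the feasible family in Theorem 6.1 is not downward closed. Proposition 3.1 still applies to such a designer, but we do not know whether she can do much better.

**The best investment guarantee.** Theorems 5.1 and 6.1 concern XBONE and do not bound the investment guarantees of other rules. Proposition 5.4 obtains a constant by randomizing, and we have not optimized that constant. Whether a deterministic conversion can obtain a constant remains open.

## A Omitted Proofs

We use two standard Chernoff bounds. If $X$ is a sum of independent $[0,b]$-valued variables and $\mathbb EX=\mu$, then

$$\Pr[X\le\mu/2]\le e^{-\mu/(8b)}. \tag{1}$$

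If $X$ is a sum of independent indicators, or is hypergeometric, and $\mathbb EX\le\mu$, then

$$\Pr[X\ge d]\le(e\mu/d)^d\qquad\text{for all } d>0. \tag{2}$$

The hypergeometric case follows from Hoeffding (1963).

### A.1 Proposition 3.1 Proof

Let $r=\lfloor\log(Q/2)/\log N\rfloor$ and $k=\sqrt{Nr}$. Then $1\le r\le k$ and $r\ge\log Q/(4\log N)$. Build the menu in two steps.

First, start with $R=[N]$. While $R\neq\emptyset$ and $|x(\mathbf 1_R)\cap R|\ge\beta k$, add $x(\mathbf 1_R)$ to the menu and delete its members from $R$. This takes at most $N$ queries and adds at most $N/(\beta k)=k/(\beta r)$ sets. Because $x$ is a $\beta$-approximation, every feasible set has fewer than $k$ members in the final $R$.

Second, add $x(q)$ for each nonnegative integer vector $q$ whose entries sum to $r$. This takes at most $N^r\le Q/2$ queries, so the total is at most $Q$.

Fix $v$, and let $W$ be the value of the best set on the menu. The sets from the first step cover $[N]\setminus R$, so $v([N]\setminus R)\le kW/(\beta r)$.

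Let $F$ be the intersection of an optimal set with $R$. If $v(F)>0$, put $a=v(F)/(2k)$. Then

$$\sum_{j\in F}\lfloor v_j/a\rfloor\ \ge\ 2k-|F|\ \ge\ r.$$

Hence some vector $q$ from the second step is supported on $F$ and satisfies $aq\le v$. Since $F$ lies inside a feasible set, $\mathrm{OPT}(q)=r$. Therefore $W\ge v(x(q))\ge a\beta r$, which gives $v(F)\le2kW/(\beta r)$. This inequality is trivial if $v(F)=0$.

Adding the two bounds yields $\mathrm{OPT}(v)\le3kW/(\beta r)$. The guarantee is thus at least $(\beta/3)\sqrt{r/N}$, which implies the claim. ∎

### A.2 Lemma 4.1 Proof

A feasible set has at most $m$ core members, and $x_H$ retains at least a fraction $1-1/t$ of the total value of the $m$ highest. It also retains at least that fraction of the value of each block, and it serves every unconstrained bidder. This proves the ratio.

Suppose a core winner raises his value. The shortlist is unchanged. Only the total of his own color rises, and his color was not the excluded one, so the excluded color is unchanged too. If a winning flag bidder raises his value, neither the permit nor the excluded member of his block, if any, changes. Thus $x_H$ is monotone.

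Evaluating $x_H$ requires one lookup. To test membership, read $(w,c)$ from the blocks that are on, reject if they do not describe a shortlist and a single color, and otherwise look up $w$. ∎

### A.3 Lemma 4.2 Proof

Simulate the reduction at $\mathbf 1_U$ using Lemma 4.1. In the membership version, its feasible output displays a permit, and we spend one more lookup on that permit's shortlist.

In the free-disposal version, suppose that $|S(U)|\ge t$ and that no shortlist looked up provides a permit for $S(U)$. Let $H'$ agree with $H$ on all shortlists looked up. On every other shortlist containing $S(U)$, let $H'$ use all $t$ colors within $S(U)$. The reduction receives the same answers under $H'$ and so returns the same set. But $S(U)$ has no permit under $H'$, so that set is infeasible, a contradiction. If several permits are available, take the first in a fixed order. ∎

### A.4 Proposition 5.3 Proof

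**Step 1: The pruning process.** Let $p=m/n$. Independently of $H$, give the core bidders independent lifetimes $\ell(j)\in\{-1,0,1,\dots\}$, with $\Pr[\ell(j)\ge i]=p2^{-i}$ for $i\ge0$. Put $K_i=\{j:\ell(j)\ge i\}$. Then $K_0$ has the required distribution, and $K_i$ retains each member of $K_{i-1}$ independently with probability $1/2$.

At stage $0$, set $U_0=K_0$ and compute $S(U_0)$. At stage $i=1,\dots,L$, prune $U_{i-1}$ toward $K_i$ to obtain $U_i$. Write $S_i=S(U_i)$ and $h_i=|S_i|$. By Observation 4.3,

$$U_i=K_i\cup S_i\subseteq U_{i-1},\qquad h_i\ge h_{i-1}. \tag{3}$$

The process evaluates $S$ at most $n+1$ times, so it makes at most $M$ lookups. When it looks up a shortlist for the first time, the coloring is uniform conditional on all lifetimes and all earlier lookups.

For $j\in K_0$, define the age $a_i(j)=\max\{i-\ell(j),0\}$. Members of $K_i$ have age zero, so the total age is

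$$A_i=\sum_{j\in U_i}a_i(j)=\sum_{j\in S_i}a_i(j).$$

**Step 2: Four likely events.** Each of the following fails with probability at most $1/n$.

**(E1)** *$K_L=\emptyset$.*

The failure probability is at most $n2^{-L}\le 1/n$.

**(E2)** *If $w$ is looked up and $|w\cap K_0|\ge s$, then every color appears at least $|w\cap K_0|/(2t)$ times in $w\cap K_0$.*

Apply (1) at each first lookup. The failure probability is at most $Mte^{-s/(8t)}\le1/n$.

**(E3)** *If $w$ is first looked up during stage $i\ge1$, then for every color $c$,*

$$\sum_{j\in w\cap U_{i-1}:\ H_w(j)\ne c}a_{i-1}(j)\ \le\ \max\Big\{s,\ \Big(1-\frac1{2t}\Big)A_{i-1}\Big\}.$$

The set $U_{i-1}$ and its ages are determined before this lookup. Let $B\le A_{i-1}$ be the sum of $a_{i-1}(j)$ over $w\cap U_{i-1}$. If $B\le s$, the inequality holds. Otherwise, the age assigned to color $c$ is a sum of independent $[0,L]$-valued variables with total mean $B/t$. By (1), it is below $B/(2t)$ with probability at most $e^{-s/(8tL)}$. The failure probability is at most $Mte^{-s/(8tL)}\le1/n$.

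**(E4)** *If $w$ is looked up before stage $i\in\{1,\dots,L\}$, and $Z=H_w^{-1}(c)\cap K_0$ has at least $s/(2t)$ members, then $|Z\setminus K_i|\ge|Z|/4$.*

Condition on $H$ and $K_0,\dots,K_{i-1}$, which determine all lookups before stage $i$. The members of $Z$ lie outside $K_i$ independently, each with probability at least $1/2$. By Hoeffding's inequality, fewer than a quarter do so with probability at most $e^{-|Z|/8}$. The failure probability is at most $LMte^{-s/(16t)}\le1/n$.

**Step 3: A profile with small total age cannot name many departed bidders.** We show that the next event also fails with probability at most $1/n$.

**(E5)** *For $i=1,\dots,L$, if $h_i\ge s$ and $A_i\le3th_i$, then*

$$\big|(w(U_i)\setminus U_i)\cap K_0\big|<\frac{h_i}{8t}.$$

The permit is defined because $s\ge t$. Fix $H$, so that $S(\cdot)$ and $w(\cdot)$ are fixed functions. Fix $i$, and put $q=p2^{-i}$. For each $U\subseteq[n]$ with $h=|S(U)|\ge s$, let $\mathcal E_U$ be the event that

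- (a) every member of $U\setminus S(U)$ is in $K_i$;
- (b) $S(U)\subseteq K_0$ and $\sum_{j\in S(U)}a_i(j)\le3th$; and
- (c) no bidder outside $U$ is in $K_i$, and at least $h/(8t)$ members of $w(U)\setminus U$ are in $K_0$.

If (E5) fails at stage $i$, then (3) shows that $\mathcal E_U$ occurs for $U=U_i$. For a fixed $U$, the three conditions concern the lifetimes of disjoint sets of bidders, so they are independent.

Condition (a) has probability $q^{|U|-h}$.

A given bidder lies in $K_0$ with age $a$ with probability at most $q2^a$. Write $|\mathbf a|$ for the sum of the entries of $\mathbf a\in\mathbb Z_+^h$. Condition (b) has probability at most

$$q^h\sum_{|\mathbf a|\le3th}2^{|\mathbf a|}\ \le\ q^h\,4^{3th}\sum_{\mathbf a\in\mathbb Z_+^h}2^{-|\mathbf a|}\ =\ q^h\,2^{(6t+1)h}.$$

The first part of (c) has probability $(1-q)^{n-|U|}$. Conditional on it, bidders outside $U$ lie in $K_0$ independently, each with probability $(p-q)/(1-q)\le p$. The expected number of them in $w(U)$ is at most $mp\le\kappa s\le\kappa h$. By (2) and the inequality $8et\le2^{8t^2}$, the second part of (c) has conditional probability at most

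$$(8et\kappa)^{h/(8t)}\le2^{-7th}.$$

Multiplying, and using $t\ge2$ and $h\ge s$, we obtain

$$\Pr[\mathcal E_U]\le q^{|U|}(1-q)^{n-|U|}\,2^{-s}.$$

The sum over all $U$ is at most $2^{-s}$. Hence (E5) fails with probability at most $L2^{-s}\le1/n$.

**Step 4: Total age stays small.** Suppose that (E1)–(E5) hold and that $h_0\ge s$. By (3), $h_i\ge s$ for every $i$. We prove by induction that $A_i\le2th_i$, starting from $A_0=0$.

Assume $A_{i-1}\le2th_{i-1}$. Ages rise by at most one per stage and $S_i\subseteq U_{i-1}$, so

$$A_i\ \le\ h_i+\sum_{j\in S_i}a_{i-1}(j)\ \le\ h_i+A_{i-1}\ \le\ 3th_i. \tag{4}$$

Thus (E5) applies at stage $i$.

Let $(w,c)=(w(U_i),c(U_i))$ and $Z=H_w^{-1}(c)\cap K_0$. Since $S_i\subseteq w\cap K_0$, (E2) gives $|Z|\ge h_i/(2t)$. The set $Z$ is disjoint from $S_i$, so $Z\setminus K_i$ is disjoint from $U_i=K_i\cup S_i$. By (E5),

$$|Z\setminus K_i|\ <\ \frac{h_i}{8t}\ \le\ \frac{|Z|}{4}. \tag{5}$$

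By (E4), $w$ was not looked up before stage $i$. It was looked up when $S(U_i)$ was computed, so its first lookup occurred during stage $i$. Now (E3) gives

$$\sum_{j\in S_i}a_{i-1}(j)\ \le\ \max\{s,(2t-1)h_{i-1}\}\ \le\ (2t-1)h_i.$$

The first inequality in (4) then yields $A_i\le2th_i$, completing the induction.

In particular, (5) holds at $i=L$. Since $K_L=\emptyset$, it reads $|Z|<|Z|/4$, which is impossible. Therefore $h_0<s$ whenever all five events hold. ∎

### A.5 Theorem 5.1 Proof

The lower bound is Proposition 3.1. For the upper bound, let $t=\lceil1/(1-\beta)\rceil$. Take $n=N$ in the free-disposal regime and $n=\lfloor(N-t^2)/(t+1)\rfloor$ in the membership regime.

If $n<1/\kappa$, then $N\le2^{O(t^2)}$, and the claim follows from $\gamma^*\le1$. Otherwise $n=\Omega(N/t)$ and $s=O(t\log N\log Q)$. If $s>n$, the claim again follows from $\gamma^*\le1$. In the remaining case set $m=\lfloor\sqrt{\kappa ns}\rfloor$, so that $1\le m\le n$ and $m\ge\frac12\sqrt{\kappa ns}$.

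Draw $H$ and $K_0$ as in Proposition 5.3. Every deterministic reduction has expected welfare at most $s+5$ at $\mathbf 1_{K_0}$. By averaging, so does every randomized reduction.

The size of $K_0$ has mean $m$ and variance at most $m$, so

$$\mathbb E\min\{|K_0|,m\}=m-\tfrac12\,\mathbb E\big||K_0|-m\big|\ \ge\ m/2.$$

The rule $x_H$ obtains at least half of $\min\{|K_0|,m\}$. Hence $\mathbb E\,\mathrm{OPT}(\mathbf 1_{K_0})\ge m/4$, and

$$\gamma^*\ \le\ \frac{4(s+5)}{m}\ \le\ 16\cdot2^{32t^2}\sqrt{\frac sn}\ \le\ 2^{O(t^2)}\sqrt{\frac{\log N\,\log Q}{N}}.\qquad∎$$

### A.6 Proposition 5.4 Proof

The rule $x'$ is feasible and monotone, and each of $x$ and $x'$ can be evaluated with one query. It remains to prove the investment guarantee.

Fix the investor $i$ and the others' values. Write welfare and the optimum as functions of his value $z$, and let $B=\mathrm{OPT}(0)$. Let $\tau$ and $\tau'$ be his thresholds under $x$ and $x'$. If he loses under $x$, then $\beta z\le W_x(z)\le B$, so $\tau\le B/\beta$. Moreover,

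$$\tau'=\max\Big\{\max_{j\ne i}v_j,\ \frac\beta3W_x(0)\Big\}\in\Big[\frac{\beta^2B}{3},\,B\Big].$$

His expected payoff is $u(z)=\frac12(z-\tau)^++\frac12(z-\tau')^+$. Since $\mathrm{OPT}(z)\le B+z$,

$$\mathrm{OPT}(z)-u(z)\ \le\ B+\frac{\tau+\tau'}2\ \le\ \frac{2B}\beta\qquad\text{for all }z. \tag{6}$$

Let $W=\frac12W_x+\frac12W_{x'}$. We claim that

$$W(z)-u(z)\ \ge\ \frac{\beta^2B}6\qquad\text{for all }z. \tag{7}$$

Under each rule, welfare is at least the investor's payoff. It therefore suffices to find one rule under which the difference is at least $\beta^2B/3$.

If $z\le\beta B/2$, the difference under $x$ is at least $\beta B-z\ge\beta B/2$. If $z>\beta B/2$, let $j$ be the bidder selected by $x'$. Then

$$W_x(0,v_{-j})\ \le\ B+z\ \le\ 3z/\beta\ \le\ 3v_j/\beta,$$

so $j$ wins. The difference under $x'$ is $\tau'\ge\beta^2B/3$ if $j=i$, and it is $v_j\ge\beta B/2$ otherwise. This proves (7).

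Put $\gamma=\beta^3/12$. By (6) and (7), in every state and for all values $z$ and $z^*$,

$$W(z)-u(z)\ge\gamma\big(\mathrm{OPT}(z^*)-u(z^*)\big).$$

Now let $z$ and $z^*$ be the state-dependent values from the chosen and the first-best investments, with costs $c$ and $c^*$. Because the choice is optimal and a zero-cost investment is available,

$$\mathbb Eu(z)-c\ \ge\ \max\{0,\ \mathbb Eu(z^*)-c^*\}\ \ge\ \gamma\big(\mathbb Eu(z^*)-c^*\big).$$

Take expectations in the previous inequality and add. The result is $\mathbb EW(z)-c\ge\gamma\big(\mathbb E\,\mathrm{OPT}(z^*)-c^*\big)$. ∎

### A.7 Theorem 6.1 Proof

The positive claims follow from Lemma 4.1. For the negative claim we use two known results.

**Fact 1** (Peikert and Shiehian, 2019). *Assume LWE. For each constant $a\in(0,1)$ and polynomial $\sigma$, there is a family of functions $\mathrm{Hash}_k:\{0,1\}^n\to\{0,1\}^{\lfloor n^a\rfloor}$, with polynomial-time key sampling and evaluation, that has the following property. For all circuits $f_n$ of size at most $\sigma(n)$ and all polynomial-size circuits $D_n$,*

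$$\Pr_k\big[\mathrm{Hash}_k(D_n(k))=f_n(D_n(k))\big]=n^{-\omega(1)}.$$

This is their correlation-intractable hash family, with the security parameter set to a small power of $n$ and the outputs padded with zeros.

**Fact 2** (Sudan, 1997; Sudan, Trevisan, and Vadhan, 2001). *Let $m$ be a sufficiently large power of $4$, and let $\lambda=\lfloor m^{1/4}\rfloor$. There is a polynomial-time $\mathbb F_2$-linear code $C:\{0,1\}^\lambda\to\{0,1\}^m$ with the following property. Given any word, one can list in time polynomial in $m$ all messages whose codewords agree with it on at least a fraction $\frac12+m^{-1/20}$ of positions.*

The code is a Reed–Solomon code of degree below $\lambda$ over $\mathbb F_{\sqrt m}$, concatenated with the Hadamard code. To check the parameters, put $\eta=m^{-1/20}$. A codeword with the stated agreement has correlation at least $\eta$ with the word on at least $\eta\sqrt m=m^{0.45}$ blocks. By Parseval's identity, each block has at most $\eta^{-2}$ Hadamard codewords with that correlation. Sudan's algorithm needs only $O\big((\lambda\eta^{-2}\sqrt m)^{1/2}\big)=O(m^{0.425})$ agreements.

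**Step 1: The instances.** Let $m$ be a large power of $4$, and put $n=m^2$, $N=n+t(n+t)$, $b=\log t$, and $\rho=1/(20t)$. Identify $\{0,1\}^\lambda$ with the field $\mathbb F_{2^\lambda}$, and fix elements $\alpha_1,\dots,\alpha_b$ that are linearly independent over $\mathbb F_2$. Identify colors with $\{0,1\}^b$. A *seed* $z\in\mathbb F_{2^\lambda}$ colors each position $u\in[m]$ by

$$\chi_z(u)=\big(C(\alpha_1z)_u,\dots,C(\alpha_bz)_u\big).$$

Take the hash family of Fact 1 with $a=1/8$ and with $\sigma$ as specified in Step 2. Given a key $k$, let $H_w$ assign the color $\chi_z(u)$ to the $u$th smallest member of $w$, where $z=\mathrm{Hash}_k(\mathbf 1_w)$. A circuit for $H$ can be built from $k$ in polynomial time.

**Step 2: Bad seeds can be listed.** Let $T\subseteq[m]$ with $|T|\ge m^{1-\rho}$. Call $z$ *bad for $T$* if some color $c$ appears at fewer than $|T|/(2t)$ positions of $T$. The number of appearances of $c$ is

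$$\frac1t\sum_{\xi\in\{0,1\}^b}(-1)^{\xi\cdot c}\sum_{u\in T}(-1)^{\xi\cdot\chi_z(u)}.$$

The term $\xi=0$ contributes $|T|/t$. If $z$ is bad, then for some $\xi\ne0$ the inner sum exceeds $|T|/(2t)$ in absolute value. By linearity, $\xi\cdot\chi_z(u)=C(\alpha z)_u$, where $\alpha=\sum_i\xi_i\alpha_i\ne0$.

Consider the four words that are constant on $T$ and constant off $T$. For large $m$, one of them agrees with $C(\alpha z)$ on a fraction at least

$$\frac12+\frac{|T|}{4tm}\ \ge\ \frac12+m^{-1/20}$$

of positions. Decode all four words, and divide the results by each of the $t-1$ possible values of $\alpha$. This produces, in polynomial time, a list containing every seed that is bad for $T$.

For $U_0\subseteq[n]$ and an index $r$, let $f_{U_0,r}$ be the following circuit. On input $\mathbf 1_w$, it forms the set $T$ of positions that members of $U_0$ occupy in $w$ and outputs the $r$th entry of the list, or zero if there is none. Choose the polynomial $\sigma$ to bound both the size of these circuits and the length of the list. This choice does not depend on the hash family.

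**Step 3: A good algorithm finds bad seeds.** Let $y$ be a polynomial-time algorithm satisfying (Exit). Suppose that, for infinitely many $m$, its ratio is at least $2m^{-\rho}$ on all the instances above. Fix such an $m$ and a key.

Call $S\subseteq[n]$ *settled* if $S\subseteq y(\mathbf 1_S)$. For a settled $S$, let $(w(S),c(S))$ be the permit displayed by $y(\mathbf 1_S)$.

Draw a uniformly random $m$-element set $U_0\subseteq[n]$. Since $\mathrm{OPT}(\mathbf 1_{U_0})\ge m/2$, the algorithm serves at least $m^{1-\rho}$ of its members. By Observation 4.3, pruning $U_0$ toward $\emptyset$ yields, in polynomial time, a settled set $S^*\subseteq U_0$ with $|S^*|\ge m^{1-\rho}$.

Fix a settled set $S$ of size $h$, and condition on $S\subseteq U_0$. Then $|w(S)\cap(U_0\setminus S)|$ is hypergeometric with mean $(m-h)^2/(n-h)\le1$. Also, the probabilities $\Pr[S\subseteq U_0]$ sum to $\binom mh$ over all $h$-element sets. Apply (2) and a union bound. The probability that some settled $S\subseteq U_0$ of size $h\ge m^{1-\rho}$ has $|w(S)\cap(U_0\setminus S)|\ge h/(2t)$ is at most

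$$\sum_{h\ge m^{1-\rho}}\binom mh\Big(\frac{2et}h\Big)^{h/(2t)}\ \le\ \sum_{h\ge1}\Big[e\,m^\rho\Big(\frac{2et}{\sqrt m}\Big)^{1/(2t)}\Big]^h.$$

Because $\rho<1/(4t)$, this is below $1/2$ for large $m$.

Suppose that this event does not occur, and let $w=w(S^*)$. No member of $S^*$ has color $c(S^*)$. That color therefore appears fewer than $|S^*|/(2t)\le|w\cap U_0|/(2t)$ times in $w\cap U_0$. Since $|w\cap U_0|\ge m^{1-\rho}$, the seed $\mathrm{Hash}_k(\mathbf 1_w)$ is bad for the positions of $U_0$ in $w$. It equals $f_{U_0,r}(\mathbf 1_w)$ for some $r\le\sigma(n)$.

**Step 4: The contradiction.** Step 3 holds for every key. By averaging, we can fix $U_0$ and $r$ so that pruning finds a shortlist $w$ with

$$\mathrm{Hash}_k(\mathbf 1_w)=f_{U_0,r}(\mathbf 1_w)$$

with probability at least $1/(2\sigma(n))$ over the key. Pruning can be carried out by a polynomial-size circuit whose input is the key. This contradicts Fact 1.

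Thus the ratio of $y$ is below $2m^{-\rho}$ for every sufficiently large power $m$ of $4$. Since $N=\Theta(m^2)$ for fixed $t$, this is at most $N^{-1/(50t)}$ for large $m$. ∎
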